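\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}

\title{The phase transition of the $2$d orders at large $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simulations of the $2$d orders with the Benincasa-Dowker action indicate a first order transition between a random and a crystalline phase, located at $\beta_c\approx 1.66/(\epsilon^2N)$.
This article proves that the transition exists and is of first order, and shows that the fitted scaling fails at large $N$.
For each non-locality parameter $0<\epsilon<1$ there is a $c>0$ such that
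\[
 \beta_c=\frac{\Lambda+\sqrt{\Lambda^2-11\pi^2/15}}{4\epsilon^2N}+O(N^{-1-c}),\qquad \Lambda=\log N-1 .
\]
Below the transition the ensemble converges in total variation to a sprinkling of flat spacetime.
Just above it, all but a vanishing fraction of the elements form four layers, whose sizes we determine.
The proofs extend to the $2$d orders coupled to the Ising model.
On both lines of the phase diagram studied by finite size scaling, matter and geometry have a single common first order transition at large $N$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

In causal set theory the gravitational path integral becomes a sum over finite partial orders.
Whether this sum describes a spacetime depends on a competition between the number of orders of each kind and their action.
The $2$d orders are the simplest setting for this competition, since a typical one is a sprinkling into a flat causal diamond~\cite{Winkler,BHS}, while the action favors orders that resemble no manifold.

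What is known about the outcome comes from Monte Carlo simulations, reviewed by Glaser in~\cite{Review}.
Surya~\cite{Surya} found a transition from a random to a crystalline phase as the inverse temperature $\beta$ grows.
Glaser, O'Connor and Surya~\cite{GOS} gave evidence that it is of first order, and for $N\le 90$ elements they fitted
\begin{align}\label{eq:fit}
 \beta_c=\frac{1.66\pm0.03}{\epsilon^2N}+O(N^{-2}) .
\end{align}
They also proposed that the random phase has constant negative curvature for $\beta>0$.
After adding Ising spins, Glaser~\cite{Ising1,Ising2} found transition points scaling as $N^{-0.72}$, $N^{-0.77}$ and $N^{-0.41}$, signs of a transition of mixed order, and a phase of magnetized random orders.

The closest analytic argument is in~\cite[Sec.~3.1]{GOS}, where the number $N!$ of random orders is compared with the weight $e^{2\beta\epsilon^2N^2}$ of a bilayer order, to argue that bilayers dominate at large $\beta$.
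Equating these two numbers already suggests a logarithm that is absent from~\eqref{eq:fit}.
To locate the transition, however, one has to exclude all intermediate phases and compute the entropy of the crystal.
The analytic results of~\cite{LC,MSS,CCS} concern a different question, the suppression of layered orders in the oscillating sum over all causal sets.

Here we carry out both steps.
Section~\ref{sec:tools} defines the model and collects bounds on its energy and entropy.
Section~\ref{sec:results} contains the results.
Subsection~\ref{subsec:first} proves that the transition is of first order, subsection~\ref{subsec:crystal} finds the structure of the crystal and the critical point to all orders in $1/\log N$, and subsection~\ref{subsec:matter} draws the consequences for the Ising model.
Section~\ref{sec:outlook} lists what remains open.

\section{Entropy and energy of the $2$d orders}\label{sec:tools}

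\subsection{The path sum}\label{subsec:model}

An $N$ element $2$d order assigns to each element $x$ two ranks $u_x,v_x\in\{1,\dots,N\}$, with each value of $u$ and of $v$ used once.
We have $x\prec y$ if $u_x<u_y$ and $v_x<v_y$.
Listing the elements by $u$ identifies this with a permutation.
As in the simulations, all $N!$ permutations have the same a priori weight.
For $x\prec y$ let $n(x,y)$ be the number of $z$ with $x\prec z\prec y$.
Relations with $n=0$ are links.

We treat the Benincasa-Dowker action~\cite{Sorkin,BD} and the Ising action~\cite{Ising1} together,
\begin{align}
 S&=4\epsilon N-8\epsilon^2\sum_{x\prec y}f(n(x,y))+j\sum_{\text{links }x\prec y}s_xs_y ,\\
 f(n)&=g_0(n)-2g_1(n)+g_2(n),\qquad g_k(n)=\binom nk\epsilon^k(1-\epsilon)^{n-k},
\end{align}
where $0<\epsilon\le1$, $s_x=\pm1$ and $g_k(n)=0$ for $n<k$.
For $j=0$ we omit the spins and put $\sigma=1$, otherwise $\sigma=2$.
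There are then $\sigma^NN!$ configurations, each with weight $e^{-\beta S}$.

The parameters $\epsilon$, $j$ and the sign $\varsigma=\pm1$ of $\beta$ are fixed throughout, and constants may depend on them.
All inequalities are meant for sufficiently large $N$, and we write $\ell=\log N$.
Define
\begin{align}
 \kappa_0=8\varsigma\epsilon^2+|j|,\qquad \kappa_1=8\epsilon^2\sup_{n\ge1}\varsigma f(n),\qquad \kappa=\max(\kappa_0,\kappa_1).
\end{align}
Since $\sum_ng_k(n)=1/\epsilon$, we have $\sum_nf(n)=0$.
As $f(0)=1$, the function $f$ takes both signs, and so $\kappa>0$.
Now set
\begin{align}
 t=\kappa|\beta|,\qquad H=\sum_{x\prec y}w_{xy},\qquad
 w_{xy}=\frac{\varsigma}{\kappa}\left(8\epsilon^2f(n(x,y))-js_xs_y\,\delta_{n(x,y),0}\right).
\end{align}
Then $S=4\epsilon N-\varsigma\kappa H$, the weights $w_{xy}$ are bounded, and their largest possible value is $1$.
The ensemble is $\Pb_t=e^{tH}/Z$, with averages $\av{\cdot}_t$.
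We write $Z_{\mathcal A}$ for the sum of $e^{tH}$ over a set $\mathcal A$ of configurations.
The measure $\Pb_0$ describes $N$ independent uniform points in a flat causal diamond, with independent spins.

We call the model \emph{link dominated} if $\kappa_0>\kappa_1$.
In this case there is a $\gamma\in(0,1]$ such that every relation is either a link of weight $1$, which we call a \emph{full link}, or has weight at most $1-\gamma$.
For $\epsilon<1$ and $n\ge1$ we have $f(n)\le1-3g_1(n)<1$, and $f(n)\to0$.
Hence the model is link dominated whenever $\beta>0$ and $\epsilon<1$.

\subsection{Energy -- Short relations}\label{subsec:energy}

Put $K=\lfloor\ell^2\rfloor$ and call a relation \emph{short} if $n(x,y)\le K$.
The short relations are the edges of a graph $G$ on the elements.
We write $|G|$ for its number of edges and $\deg x$ for its degrees.
Because $f$ decays exponentially, all other relations have $|w_{xy}|\le N^{-3}$, so
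\begin{align}\label{eq:HG}
 \Big|H-\sum_{xy\in G}w_{xy}\Big|\le1,\qquad H\le|G|+1 .
\end{align}
Graphs of this type were considered by Adin and Roichman~\cite{AR}.
They also showed that a $2$d order has at most $\lfloor N^2/4\rfloor$ links, and that the maximizers have at most three layers.
The triangle count of Moon and Moser~\cite{MM} gives almost the same bound for all short relations.

Call an element \emph{heavy} if $\deg x\ge N/\ell^7$, and \emph{light} otherwise.

\begin{lemma}\label{lem:energy}
(a) Any $m$ elements span at most $m^2/4+Km$ edges of $G$.

(b) The heavy elements are a union of at most $r=\lfloor\ell^{10}\rfloor$ antichains.
\end{lemma}

\begin{proof}
(a) Let the induced graph have $a$ edges, $T$ triangles and degrees $d_x$.
A triangle is a chain $x\prec z\prec y$ with $xy$ short, so $T\le Ka$.
An edge $xy$ lies in at least $d_x+d_y-m$ triangles.
Summing over edges gives $3Ka\ge\sum_xd_x^2-ma\ge4a^2/m-ma$, which implies the claim.

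(b) An element is adjacent to at most $K+1$ members of a chain in its past, and to at most $K+1$ in its future.
A chain of $h$ heavy elements therefore satisfies $hN/\ell^7\le2(K+1)N$, so $h\le r$.
Grouping the heavy elements by the length of the longest heavy chain ending in them gives the antichains.
\end{proof}

Thus $H\le N^2/4+KN+1$.
Conversely, let $n_*$ be an interval size at which the weight $1$ is attained.
Take two antichains of almost equal size, one entirely below the other, with $n_*$ further elements between them.
With suitable constant spins on each antichain this configuration has
\begin{align}\label{eq:ground}
 H\ge N^2/4-O(N).
\end{align}

\subsection{Entropy -- Counting orders}\label{subsec:entropy}

Elements that lie in a few antichains carry little entropy.

\begin{lemma}\label{lem:count}
A configuration on $m-k$ elements can be extended to one on $m$ elements in at most $\sigma^k\binom mk^2k!$ ways.
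If the new elements form a union of at most $r$ antichains, there are at most $\sigma^k\binom mk^2r^{2k}$ ways.
\end{lemma}

\begin{proof}
Choose the spins, the $u$ ranks and the $v$ ranks of the new elements, and then match the two sets of ranks.
Within an antichain the $v$ order is the reverse of the $u$ order.
In the second case the matching is therefore fixed once each rank has been assigned to an antichain.
\end{proof}

We also need to know that the action of a random order rarely fluctuates much.
Put $D=\lfloor N/\ell^2\rfloor$, and let $\mathcal W$ be the event that the two ends of some short relation differ by more than $D$ in both $u$ and $v$.

\begin{lemma}\label{lem:random}
The uniform measure satisfies
\begin{enumerate}
\item[(a)] $\av{H}_0=O(N\ell^4)$ and $\Pb_0\big(|H-\av H_0|>N^{0.9}\big)\le\exp(-N^{0.1})$,
\item[(b)] $\Pb_0(\mathcal W)\le\exp\big(-N/(10\ell^4)\big)$,
\item[(c)] $\av{e^{\theta|G|}\,1_{\mathcal W^c}}_0\le e^{\ell^6}$, where $\theta=1/(2D+2)$.
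\end{enumerate}
\end{lemma}

\begin{proof}
Label the elements by their $u$ rank, and generate the $v$ ranks from independent uniform variables $V_1,\dots,V_N\in[0,1]$.
Let $d_i$ count the short relations with upper end $i$.
The variables $\xi_k=(V_i-V_{i-k})\bmod1$, $1\le k<i$, are independent and uniform.
If $i-k\prec i$ is short, at most $K$ of $\xi_1,\dots,\xi_{k-1}$ are smaller than $\xi_k$.
The ranks of $\xi_k$ among $\xi_1,\dots,\xi_k$ are uniform, and independent for different $k$~\cite{Renyi}.
Hence
\begin{align}\label{eq:mgf}
 \av{e^{d_i}}_0\le\prod_{k\le N}\Big(1+(e-1)\frac{K+1}{k}\Big)\le e^{\ell^4}.
\end{align}

(a) By Jensen's inequality $\av{|G|}_0\le N\ell^4$, which gives the first claim.
Time reversal and the Cauchy-Schwarz inequality give $\av{e^{(\deg x)/2}}_0\le e^{\ell^4}$.
The $L^p$ norms therefore obey $\|\deg x\|_p\le2\ell^4+2p$.

Now regard $H$ as a function of $N$ independent points with spins, and let $H^z$ be its value with the point $z$ deleted.
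If $x\prec z\prec y$ and $n(x,y)\le K+1$, then both $x$ and $y$ are neighbors of $z$ in $G$.
Thus $|H-H^z|=O(1+(\deg z)^2)$.
Reveal the points one at a time, and let $\Delta_z$ be the martingale differences of $H$.
As $H^z$ does not depend on the point $z$, we have $\|\Delta_z\|_p\le2\|H-H^z\|_p=O(p^2)$ for $p=N^{0.1}$.
Burkholder's inequality~\cite{Burkholder} states that $\|\sum\Delta_z\|_p\le(p-1)\|(\sum\Delta_z^2)^{1/2}\|_p$ for $p\ge2$.
With Minkowski's inequality it gives
\[
 \|H-\av H_0\|_p\le p\Big(\sum_z\|\Delta_z\|_p^2\Big)^{1/2}=O(p^3\sqrt N)=O(N^{0.8}).
\]
Markov's inequality for the $p$-th moment finishes the proof of (a).

(b) On $\mathcal W$ some block of $D$ consecutive $u$ ranks and $D$ consecutive $v$ ranks contains at most $K$ elements.
The number of elements in a given block is hypergeometric with mean $\mu=D^2/N$, and is at most $\mu/2$ with probability at most $e^{-\mu/8}$~\cite[Thm.~2.10]{JLR}.
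There are at most $N^2$ blocks.

(c) Let $G_u$ and $G_v$ consist of the short relations whose ends differ by at most $D$ in $u$ and in $v$ respectively.
Write $|G_u|=\sum_id_i'$, where $d_i'\le d_i$ counts the relations in $G_u$ with upper end $i$.
Since $d_i'$ depends only on $V_{i-D},\dots,V_i$, the $d_i'$ in one residue class modulo $D+1$ are independent.
H\"older's inequality over these classes and~\eqref{eq:mgf} give
\[
 \av{e^{|G_u|/(D+1)}}_0\le e^{N\ell^4/(D+1)}\le e^{\ell^6}.
\]
The same holds for $G_v$.
Outside $\mathcal W$ we have $|G|\le|G_u|+|G_v|$, so the Cauchy-Schwarz inequality gives (c).
\end{proof}

\subsection{Four layer orders}\label{subsec:layers}

A \emph{four layer order} on $m$ elements is a partial order divided into antichains $L_1,\dots,L_4$, some possibly empty, such that
\begin{enumerate}
\item[(i)] no element of $L_{i+1}$ precedes an element of $L_i$,
\item[(ii)] if $x\in L_i$, $y\in L_k$ and $k\ge i+2$, then $x\prec y$ and $n(x,y)\ge m/5$.
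\end{enumerate}
Its links are exactly the relations between consecutive layers.

\begin{lemma}\label{lem:four}
A partial order on $m$ elements in which every element has more than $0.49m$ links is a four layer order.
\end{lemma}

\begin{proof}
The graph of links has no triangles.
By the theorem of Andr\'asfai, Erd\H os and S\'os~\cite{AES}, a triangle free graph on $m$ vertices with minimum degree above $2m/5$ is bipartite.
Its sides $X,Y$ have between $0.49m$ and $0.51m$ elements, and each element is linked to all but at most $0.02m$ of the other side.
We use repeatedly that the relations between one element and an antichain all point in the same direction.

At least half of the links of a given element of $X$ point in the same direction, and their other ends form an antichain $Y_0\subset Y$ with $|Y_0|>0.24m$.
Split $X$ into the elements linked to $Y_0$ from below and those linked to it from above.
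Any two elements of $X$ are linked to a common element of $Y_0$.
It follows that both parts are antichains, and that the first lies entirely below the second.
In the same way $Y$ splits into two antichains, one entirely below the other.

Let $X'$ and $Y'$ be the larger parts, each of size above $0.24m$.
Any two elements of $X'$ are linked to a common element of $Y'$, so all relations between $X'$ and $Y'$ point the same way.
Exchanging the names $X,Y$ if necessary, they point from $Y'$ up to $X'$.
Put
\[
 L_1=X\setminus X',\qquad L_2=Y',\qquad L_3=X',\qquad L_4=Y\setminus Y'.
\]
Each $y\in L_2$ precedes some element of $L_3$.
An element lying above all of $L_3$ could therefore have no link to $L_2$, so $L_1$ lies entirely below $L_3$.
No $y\in L_2$ precedes an element of $L_1$, as $y$ would then have no link to $L_3$.
By time reversal, $L_4$ lies entirely above $L_2$ and none of its elements precedes an element of $L_3$.
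This proves (i).
Finally, for a pair as in (ii), all but at most $0.04m$ elements of $L_2$, or of $L_3$, lie between $x$ and $y$.
\end{proof}

\section{The $2$d orders at large $N$}\label{sec:results}

We define the random and the crystalline configurations through their action,
\begin{align}
 \cR=\big\{|H-\av H_0|\le N^{0.9}\big\},\qquad \cC=\big\{H\ge(\tfrac14-\ell^{-1/2})N^2\big\}.
\end{align}
On $\cR$ we have $S=o(N^2)$, and on $\cC$ we have $S=-\varsigma\kappa N^2/4+o(N^2)$.
We first show that no other configurations matter, and then evaluate $Z_\cC$.

\subsection{Two phases and the order of the transition}\label{subsec:first}

\begin{theorem}\label{thm:first}
For every $\epsilon\in(0,1]$, every $j$ and either sign of $\beta$, the equation $Z_\cR=Z_\cC$ has a unique solution $t_c$, and
\begin{align}\label{eq:leading}
 |\beta_c|=\frac{t_c}{\kappa}=\frac{4\log N+O(\log\log N)}{\kappa N}.
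\end{align}
For a sequence $t=t(N)\ge0$ put $\zeta=N^2(t-t_c)$.
\begin{enumerate}
\item[(a)] If $\zeta\to-\infty$, the total variation distance between $\Pb_t$ and $\Pb_0$ tends to $0$.
If $t\le(1-\delta)t_c$ for a fixed $\delta>0$, then also $\av S_t=\av S_0+O(N^{0.9})$.
\item[(b)] If $\zeta\to+\infty$, then $\Pb_t(\cC)\to1$.
\item[(c)] If $\zeta\to\zeta_0\in\mathbb R$, then $\Pb_t(\cC)\to p=(1+e^{-\zeta_0/4})^{-1}$ and $\Pb_t(\cR)\to1-p$.
The variance and the Binder coefficient of the action satisfy
\[
 \frac{\mathrm{Var}_t(S)}{N^4}\to\frac{\kappa^2}{16}\,p(1-p),\qquad
 \frac13\Big(1-\frac{\av{S^4}_t}{\av{S^2}_t^2}\Big)\to-\frac{e^{-\zeta_0/4}}{3}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $b\ge5$ and suppose at first that $0\le t\le b\ell/N$. Put
\[
 A=\log(\sigma^NN!),\qquad E=tN^2/4,\qquad Q=\max(A,E).
\]
On $\cR$ the weight $e^{tH}$ is constant up to a factor $1+O(\ell N^{-0.1})$.
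Lemma~\ref{lem:random}(a) and~\eqref{eq:ground} give
\begin{align}\label{eq:lower}
 \log Z_\cR=A+O(\ell^5),\qquad \log Z_\cC\ge E-O(\ell).
\end{align}
We claim that
\begin{align}\label{eq:twophase}
 \Pb_t(\cR\cup\cC)\ge1-\exp(-N^{0.04}).
\end{align}
By~\eqref{eq:lower} it suffices to show that the configurations outside $\cR\cup\cC$ contribute $O(\exp(Q-N^{0.05}))$ to $Z$.
We divide them into three classes.

\emph{Class 1: $|G|\le N^{1.05}$.}
By~\eqref{eq:HG} and Lemma~\ref{lem:random}(a), the contribution is at most $\exp(A-N^{0.1}+b\ell N^{0.05}+1)$.

\emph{Class 2: $N^{1.05}<|G|\le N^2/\ell^6$.}
By Lemma~\ref{lem:random}(b), the configurations in $\mathcal W$ contribute at most $\exp(A-N/(10\ell^4)+bN/\ell^5+1)$.
Since $\theta\sim\ell^2/(2N)$ we have $t\le\theta/2$.
By Lemma~\ref{lem:random}(c), the others contribute at most $\exp(A+\ell^6+1-\theta N^{1.05}/2)$.

\emph{Class 3: $|G|>N^2/\ell^6$.}
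Let $k=\nu N$ be the number of heavy elements.
Lemma~\ref{lem:energy}(a) gives $|G|\le k^2/4+Kk+N^2/\ell^7$.
Hence $k\ge N/\ell^3$ and $tH\le\nu^2E+k\log\ell$.
By Lemmas~\ref{lem:energy}(b) and~\ref{lem:count}, the number of configurations with this value of $k$ is at most
\begin{align}\label{eq:number}
 \sigma^N(N-k)!\binom Nk^2r^{2k}\le e^A\Big(\frac{e^2r^2N}{k^2}\Big)^k\le\exp\big((1-\nu)A+27k\log\ell\big).
\end{align}
In the last step we used $r^2N/k^2\le\ell^{26}/N$ and $A\le N\ell+N\log2$.
The total weight of all these configurations is thus at most
\begin{align}\label{eq:convex}
 \exp\big((1-\nu)A+\nu^2E+28k\log\ell\big).
\end{align}
Now $(1-\nu)A+\nu^2E\le Q-\nu(1-\nu)Q$ and $Q\ge N\ell/2$.
If $1-\nu\ge60(\log\ell)/\ell$, then~\eqref{eq:convex} is at most $\exp(Q-N/\ell^3)$.
For the remaining $\nu$, the number~\eqref{eq:number} is $\exp(O(N\log\ell))$, while outside $\cC$ we have $tH\le(1-4\ell^{-1/2})E\le Q-2N\sqrt\ell$.
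Summing over $k$ completes the proof of~\eqref{eq:twophase}.

Configurations in $\cC$ have $|G|>N^2/\ell^6$ and $\nu=1-o(1)$.
For $t\ge3\ell/N$ this implies $(1+\nu)E\ge A$, and so $(1-\nu)A+\nu^2E\le E$.
Then~\eqref{eq:lower} and~\eqref{eq:convex} yield
\begin{align}\label{eq:rough}
 \log Z_\cC=E+O(N\log\ell),\qquad 3\ell/N\le t\le b\ell/N .
\end{align}

The sets $\cR$ and $\cC$ do not depend on $t$.
The derivative of $\rho(t)=\log(Z_\cC/Z_\cR)$ is the difference of the conditional means of $H$ on them, so
\[
 \rho'(t)=\big(\tfrac14+o(1)\big)N^2
\]
uniformly in $t$.
By~\eqref{eq:lower} and~\eqref{eq:rough}, $\rho(3\ell/N)<0<\rho(5\ell/N)$.
Hence $\rho$ has a unique zero $t_c$, at which $E=A+O(N\log\ell)$.
This is~\eqref{eq:leading}, and moreover $\rho(t)=(\frac14+o(1))\zeta$.

Together with~\eqref{eq:twophase} this gives the limits of $\Pb_t(\cR)$ and $\Pb_t(\cC)$ for $t\le b\ell/N$.
Statement (b) extends to larger $t$ because $\cC$ is an upper level set of $H$, so that $\Pb_t(\cC)$ increases with $t$.
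In (a), both measures concentrate on $\cR$, where $e^{tH}$ is asymptotically constant.
If $t\le(1-\delta)t_c$, the complement of $\cR$ has probability $O(\exp(-N^{0.04}))$, and the estimate for $\av S_t$ follows from $S=O(N^2)$.
In (c), the bounded variable $S/N^2$ converges in distribution to a variable with values $0$ and $-\varsigma\kappa/4$, which gives the moments.
\end{proof}

The transition is thus of first order in the sense tested in~\cite{GOS}.
The histogram of $S/N^2$ converges to two separate peaks, and the Binder coefficient at $\beta_c$ tends to $-1/3$.
The variance peaks within $o(N^{-2})$ of $\beta_c$.

Two extrapolations from the simulations do not survive.
For the pure model at positive $\beta$ we have $\kappa=8\epsilon^2$, so $\epsilon^2N\beta_c\sim\frac12\log N$ diverges, in contrast with~\eqref{eq:fit}.
Furthermore, the negative curvature in~\cite{GOS} was inferred from a shift of $\av S$ proportional to $N$ at fixed $\beta N$.
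By (a) this shift is $o(N)$, and no bounded observable distinguishes the random phase from flat spacetime in the limit.
On the other hand, the theorem confirms that the pure model also has a transition at negative $\beta$, as anticipated in~\cite{Ising2}.

\subsection{The crystal and the critical point}\label{subsec:crystal}

Near the transition a missing link costs only $t\approx4\ell/N$.
Many links are therefore missing, and the resulting entropy determines the shape of the crystal.
Let $\varphi=(1+\sqrt5)/2$ be the golden ratio.

\begin{theorem}\label{thm:sharp}
Suppose that the model is link dominated.
There is a $c>0$ such that for every fixed $b\ge5$, uniformly for $3\ell/N\le t\le b\ell/N$,
\begin{align}\label{eq:ZC}
 \log Z_\cC=\frac{tN^2}{4}+\frac{11\pi^2}{15\,t}+O(N^{1-c}).
\end{align}
Consequently, with $\Lambda=\log(\sigma N)-1$,
\begin{align}\label{eq:sharp}
 |\beta_c|=\frac{2}{\kappa N}\Big(\Lambda+\sqrt{\Lambda^2-11\pi^2/15}\Big)+O(N^{-1-c}).
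\end{align}
In the same range of $t$, conditioned on $\cC$ and with probability tending to $1$, deleting $O(N^{1-c/2})$ elements leaves a four layer order with
\begin{align}\label{eq:sizes}
 |L_1|,\,|L_4|=\frac{2\log\varphi+o(1)}{t},\qquad |L_2|,\,|L_3|=\big(\tfrac12+o(1)\big)N .
\end{align}
\end{theorem}

\begin{proof}
We first reduce each crystalline configuration to a four layer order, by deleting vertices of small degree as in the stability method of extremal graph theory~\cite{Simonovits}.
We then bound the contribution of the deleted elements and sum over the four layer orders.
Put $\eta=\gamma/300$, $c=\eta/2$ and $q=e^{-t}$.

\medskip\noindent\emph{Step 1: The core.}
Take a configuration in $\cC$.
In this step $G$ and $w$ always refer to the whole configuration.
For a set $U$ of elements define the deficit
\[
 \Delta(U)=\frac{|U|^2}{4}-\sum_{xy\in G,\ x,y\in U}w_{xy}.
\]
It is at least $-KN$ by Lemma~\ref{lem:energy}, and for the whole set it is at most $N^2\ell^{-1/2}+1$.
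Deleting $z$ from $U$ lowers it by $|U|/2-1/4-w_U(z)$, where $w_U(z)$ is the total weight of the edges from $z$ to $U$.

Starting from the whole set, we delete three kinds of elements in turn.
\begin{enumerate}
\item The $k_0$ elements that lie in more than $N^{3/2}$ triangles of $G$.
There are at most $KN^2/2$ triangles, so $k_0\le2K\sqrt N$.
Each deletion raises $\Delta$ by at most $N$.
\item The $k_1$ remaining light elements.
While $|U|\ge0.9N$, each deletion lowers $\Delta$ by at least $0.44N$.
\item One at a time, and for as long as possible, elements with $w_U(z)\le(\frac12-\eta)|U|$, say $k_2$ in all.
While $|U|\ge0.9N$, each deletion lowers $\Delta$ by at least $\eta N/2$.
\end{enumerate}
The bounds on $\Delta$ force the process to end after $o(N)$ deletions.
It leaves a core $U$ of size $m=N-o(N)$, and
\begin{align}\label{eq:peel}
 H\le\frac{N^2}{4}-\Delta(U)+Nk_0-0.44Nk_1-\frac{\eta N}{2}k_2+1 .
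\end{align}

Every degree within the core exceeds $(\frac12-\eta)m$.
An element $x\in U$ lies in at most $N^{3/2}$ triangles, so it has a neighbor in $U$ with which it shares only $O(\sqrt N)$ neighbors.
Their degrees in $U$ add up to at most $m+O(\sqrt N)$, so that of $x$ is at most $(\frac12+2\eta)m$.
If $x$ has $a$ full links in $U$, then
\[
 (\tfrac12-\eta)m<w_U(x)\le\gamma a+(1-\gamma)(\tfrac12+2\eta)m ,
\]
and therefore $a>(\frac12-3\eta/\gamma)m=0.49m$.

By Lemma~\ref{lem:four} the core is a four layer order.
Property (ii) shows that its edges in $G$ join consecutive layers.
Thus $\Delta(U)\ge m^2/4-N_0$, where $N_0$ is the number of links of the core as an order in its own right.
Any two elements of $L_1\cup L_3$ have full links to a common element, and likewise for $L_2\cup L_4$.
If there are spins, they are therefore constant on each of these two sets, with relative sign $-\mathrm{sign}(\beta j)$.
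This leaves two choices.

\medskip\noindent\emph{Step 2: The deleted elements.}
The elements of the third kind are heavy.
By Lemmas~\ref{lem:energy}(b) and~\ref{lem:count}, the number of configurations with a given core and given $k_0,k_1,k_2$ is at most
\[
 (2N^2)^{k_0}\,\frac{(2N^2)^{k_1}}{k_1!}\,\frac{(2N^2r^2)^{k_2}}{(k_2!)^2}.
\]
We multiply this by the weights from~\eqref{eq:peel} and, for later use, by an extra factor $2^{k_1+k_2}$.
The sum over $k_0$ is $\exp(O(\ell^3\sqrt N))$.
Since $tN\ge3\ell$, the other two sums are bounded by
\[
 \sum_k\frac{(4N^{0.68})^k}{k!}=\exp(4N^{0.68}),\qquad
 \sum_k\frac{(4r^2N^{2-3\eta/2})^k}{(k!)^2}\le\exp(4rN^{1-3\eta/4}).
\]
Hence
\begin{align}\label{eq:reduce}
 Z_\cC\le\sum_{\cC}2^{k_1+k_2}e^{tH}\le e^{E+O(N^{1-c})}\max_{m\le N}Y_m,\qquad Y_m=\sum e^{t(N_0-m^2/4)},
\end{align}
where the last sum is over $2$d orders on $m$ elements with a division into four layers.

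\medskip\noindent\emph{Step 3: The sum over four layer orders.}
Fix the layer sizes $m_1,\dots,m_4$.
By (ii), the permutation is determined by six shuffles, which specify how $L_i$ and $L_{i+1}$ are interleaved in $u$ and in $v$, for $i=1,2,3$.
An inversion of a shuffle is a pair in which the element of $L_{i+1}$ comes first.
By (i) no pair is inverted in both $u$ and $v$.
If the six shuffles have $I$ inversions in total, then
\begin{align}\label{eq:links}
 N_0=\sum_{i=1}^3m_im_{i+1}-I=\frac{m^2}{4}-\frac{(m_1+m_3-m_2-m_4)^2}{4}-m_1m_4-I .
\end{align}
The generating function for inversions in shuffles of $a$ with $h$ objects is the Gaussian binomial coefficient~\cite[Ch.~3]{Andrews},
\[
 \qb{a+h}{a}=\prod_{i=1}^a\frac{1-q^{h+i}}{1-q^i}.
\]
Let $\Phi(\alpha)=-\int_0^\alpha\log(1-e^{-s})\,\mathrm ds=\pi^2/6-\mathrm{Li}_2(e^{-\alpha})$.
Comparing the sum of the decreasing terms $-\log(1-q^i)$ with this integral, and using $\Phi(t)/t=O(\ell)$, gives
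\begin{align}\label{eq:qbin}
 \frac{\Phi(ta)}{t}-O\Big(\ell+\frac{q^h}{t}\Big)\le\log\qb{a+h}{a}\le\frac{\Phi(ta)}{t}\le\frac{\pi^2}{6t},
\end{align}
where the lower bound assumes $q^h\le1/2$.
The contribution to $Y_m$ with the given layer sizes is therefore at most
\begin{align}\label{eq:term}
 \exp\Big(\frac{\pi^2/3+F(tm_1,tm_4)}{t}-\frac t4(m_1+m_3-m_2-m_4)^2\Big),
\end{align}
where $F(\alpha,\alpha')=2\Phi(\alpha)+2\Phi(\alpha')-\alpha\alpha'$.

We maximize $F$ over $\alpha,\alpha'\ge0$.
On the axes $F\le\pi^2/3$.
The same bound holds for its upper limit at infinity, because $\sup_{\alpha'}(2\Phi(\alpha')-\alpha\alpha')\to0$ as $\alpha\to\infty$.
With $x=e^{-\alpha/2}$ and $y=e^{-\alpha'/2}$, an interior stationary point satisfies $y=1-x^2$ and $x=1-y^2$.
Subtracting gives $x=y$ or $x+y=1$, and the latter forces $x\in\{0,1\}$.
The only interior stationary point is thus $\alpha=\alpha'=\alpha_*=2\log\varphi$.
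Landen's value $\mathrm{Li}_2(\varphi^{-2})=\pi^2/15-\log^2\varphi$~\cite{Zagier} gives
\[
 F(\alpha_*,\alpha_*)=4\Big(\frac{\pi^2}{10}+\log^2\varphi\Big)-4\log^2\varphi=\frac{2\pi^2}{5}>\frac{\pi^2}{3},
\]
so this point is the unique maximum.
There are $O(N^3)$ choices of layer sizes, and $\pi^2/3+2\pi^2/5=11\pi^2/15$.
This proves the upper bound in~\eqref{eq:ZC}.

\medskip\noindent\emph{Step 4: The lower bound.}
Put $a=\lfloor\alpha_*/t\rfloor$ and $h=\lfloor N/10\rfloor$.
Take four antichains of sizes $a$, $\lfloor N/2\rfloor-a$, $\lceil N/2\rceil-a$ and $a$, listed in this order in both $u$ and $v$, with spins as in Step 1.
Independently in each coordinate, shuffle $L_1$ with the first $h$ elements of $L_2$, the last $h$ of $L_2$ with the first $h$ of $L_3$, and the last $h$ of $L_3$ with $L_4$.

The first elements of an antichain in $u$ are its last in $v$, so no pair is inverted twice and (i) holds.
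In each of $L_2$ and $L_3$ at least $N/5$ middle elements take part in no shuffle, which gives (ii).
These elements have fixed ranks, and their pasts and futures identify the layers.
Different shuffles therefore give different permutations.

All links are full, so~\eqref{eq:HG} and~\eqref{eq:links} give $H\ge N^2/4-a^2-I-2$.
Since $a=O(N/\ell)$, the configuration lies in $\cC$ if $I\le N^2/(2\sqrt\ell)$.
There are at most $4^N$ choices of shuffles.
Those with larger $I$ thus contribute at most $4^N\exp(-3N\sqrt\ell/2)=o(1)$ to $\sum q^I$, a sum which is at least $1$.
Hence
\[
 Z_\cC\ge\frac12\,e^{E-ta^2}\left(\qb{a+h}{a}\right)^4\left(\qb{2h}{h}\right)^2 .
\]
We have $q^h/t=O(N^{0.7})$ and $\Phi(th)=\pi^2/6-O(q^h)$.
By~\eqref{eq:qbin},
\[
 \log Z_\cC\ge E+\frac{F(\alpha_*,\alpha_*)+\pi^2/3}{t}-O(N^{0.7}),
\]
which completes the proof of~\eqref{eq:ZC}.

\medskip\noindent\emph{Step 5: The critical point and the layers.}
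Write $t_c=4\tau/N$, so that $\tau\sim\ell$ by Theorem~\ref{thm:first}.
Stirling's formula gives $A=N\Lambda+O(\ell)$.
By~\eqref{eq:lower} and~\eqref{eq:ZC}, the equation $Z_\cR=Z_\cC$ becomes
\[
 \tau+\frac{11\pi^2}{60\,\tau}=\Lambda+O(N^{-c}).
\]
Its large root is~\eqref{eq:sharp}.

Comparing~\eqref{eq:reduce} with~\eqref{eq:ZC} shows that the mean of $2^{k_1+k_2}$ on $\cC$ is $\exp(O(N^{1-c}))$.
Markov's inequality then gives $k_1+k_2\le N^{1-c/2}$ with probability tending to $1$.
Finally fix $\delta>0$, and repeat Steps 2 and 3 for only those cores in which $(tm_1,tm_4)$ is at distance at least $\delta$ from $(\alpha_*,\alpha_*)$, or $|m_1+m_3-m_2-m_4|\ge\delta N$.
The exponent in~\eqref{eq:term} drops by at least a constant times $1/t\ge N/(b\ell)$, which is much larger than $N^{1-c}$.
Such cores have vanishing probability, and~\eqref{eq:sizes} follows.
\end{proof}

For the pure model with $\epsilon<1$ and $\beta>0$, equation~\eqref{eq:sharp} is the formula in the abstract.
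Its expansion begins
\begin{align}\label{eq:expansion}
 \beta_c=\frac{1}{2\epsilon^2N}\Big(\log N-1-\frac{11\pi^2}{60\log N}+O\big((\log N)^{-2}\big)\Big).
\end{align}
The factor $\epsilon^{-2}$ found in~\cite{GOS} is thus correct to all orders in $1/\log N$.
Between $N=30$ and $N=90$ the quantity $\frac12(\log N-1)$ only grows from about $1.2$ to about $1.75$, which makes it plausible that the data could be fitted by the constant $1.66$.
This comparison is only indicative, as our error terms are not small at these sizes.

The four layers are an effect of entropy, since the orders with the most links have at most three~\cite{AR}.
Two thin outer layers cost $m_1m_4$ links, but they provide a third interface at which elements can be shuffled.

\subsection{Including matter -- Ising spins}\label{subsec:matter}

The scaling study~\cite{Ising2} used $\epsilon=0.21$ and the two lines $j=-1$, $\beta>0$ and $j=1$, $\beta<0$.
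On the first line the transition appeared to be of first order in the geometry but continuous in the magnetization $M=\frac1N\sum_xs_x$.
On the second line the spins aligned before the geometry changed, and the intermediate phase was expected to persist at large $N$~\cite{Review}.
Both features turn out to be finite size effects.

\begin{corollary}\label{cor:ising}
Suppose that the model is link dominated and $\beta j<0$, and let $\zeta$ and $p$ be as in Theorem~\ref{thm:first}.
Then $|M|$ tends in probability to $0$ if $\zeta\to-\infty$, and to $1$ if $\zeta\to+\infty$.
If $\zeta\to\zeta_0$, the pair $(|M|,S/N^2)$ converges in distribution to $(0,0)$ with probability $1-p$ and to $(1,-\varsigma\kappa/4)$ with probability $p$.
\end{corollary}

\begin{proof}
For $t\le5\ell/N$, the measure $\Pb_t$ conditioned on $\cR$ is at total variation distance $o(1)$ from $\Pb_0$, under which the spins are independent.
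For every configuration in $\cC$, Step 1 above, which does not involve $t$, shows that $N-o(N)$ spins agree.
The claims now follow from Theorem~\ref{thm:first}.
\end{proof}

For $\beta j>0$ the same argument shows that the spins of the core alternate from layer to layer.

Both simulated lines are link dominated.
For the first this was shown in subsection~\ref{subsec:model}.
For the second, note that $g_1\le1/2$, and hence $|f|\le1$, when $\epsilon\le1/2$.
This gives $\kappa_1\le8\epsilon^2=0.3528$, while $\kappa_0=0.6472$.
Each line therefore has one transition, at which the magnetization and the action jump together.
It is located by~\eqref{eq:sharp} with $\sigma=2$, and to leading order
\begin{align}
 \beta_c\sim\frac{4\log N}{1.3528\,N}\quad(j=-1),\qquad \beta_c\sim-\frac{4\log N}{0.6472\,N}\quad(j=1).
\end{align}
Matter thus changes the prefactor of the transition point, but produces no fractional power of $N$.
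The logarithm offers an explanation for the fitted powers.
On a doubly logarithmic plot $(\log N)/N$ has slope $-1+1/\log N$, which runs from $-0.73$ at $N=40$ to $-0.79$ at $N=120$.
The exponents fitted for the two geometric transitions are $-0.72$ and $-0.77$.

\section{Outlook}\label{sec:outlook}

We have shown that the $2$d orders pass directly from flat spacetime to a crystal, in a window of width $N^{-2}$ around a critical point of order $(\log N)/N$.
The results are asymptotic, and we have not tried to optimize the exponents.
They do not say at which size the intermediate magnetized phase disappears, or when the four layers become visible in simulations.

When the model is not link dominated, as for the pure model at $\epsilon=1$ or at negative $\beta$, we have located the transition only to the accuracy of~\eqref{eq:leading}.
Intervals of a fixed non-zero size then compete with the links, and the entropy of the crystal remains to be found.
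We have also kept $\epsilon$ and $j$ fixed.
Letting $\epsilon$ decrease with $N$ is of physical interest, since it separates the non-locality scale from the discreteness scale.

Two further models may be within reach of the same methods.
The Hartle-Hawking wave function of~\cite{HH} requires the sum of subsection~\ref{subsec:crystal} with a prescribed number of maximal elements.
For the lattice gas models of~\cite{CS}, Lemmas~\ref{lem:energy} and~\ref{lem:four} remain available, since they hold for all partial orders.
The missing ingredient there, in particular in higher dimensions, is a replacement for the entropy bounds of subsection~\ref{subsec:entropy}.

\end{document}
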